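\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the renormalization of\\ super-Brownian local times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L_t^x$ be the local time of a super-Brownian motion $X$ with $X_0=\delta_0$. Hong proved that in $d=3$ the fluctuations of $L_t^x$ around $(2\pi|x|)^{-1}$ as $x\to0$ are Gaussian, of variance $(2\pi^2)^{-1}\log(1/|x|)$, and independent of $X$. We give a short proof without stochastic calculus. By scaling, the law of the total local time is encoded in one solution of $h''=h^2/r$, and the Gaussian limit follows on integrating this equation twice near $0$. The same computation gives the expansion of the associated semilinear elliptic equation. We also shorten the proofs of the almost sure renormalization in $d=2$ and of continuity under the canonical measure.
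\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}
Super-Brownian motion models a large population of small particles which diffuse and branch critically. Write $M_F$ for the finite measures on $\R^d$ with the weak topology, and $\mu(\phi)=\int\phi\,d\mu$. Under $P_\mu$, the \emph{super-Brownian motion} $X$ is the continuous $M_F$-valued process with $X_0=\mu$ whose law is characterized as follows: for each $\phi\in C_b^2(\R^d)$,
\begin{equation}\label{MP}
M_t(\phi)=X_t(\phi)-\mu(\phi)-\int_0^tX_s\Big(\frac\Delta2\phi\Big)ds
\end{equation}
is a continuous martingale with $[M(\phi)]_t=\int_0^tX_s(\phi^2)\,ds$.

Let $p_t$ be the Brownian transition density and $q_t=\int_0^tp_s\,ds$. We take the following standard facts from Perkins (2002), Chapter II and Corollary III.1.7. The mean is $E_\mu X_t(\phi)=\mu(p_t*\phi)$. The extinction time $\zeta$ is a.s.\ finite. The natural filtration $(\cF_t^X)$ obeys Blumenthal's 0--1 law. If $\mu$ has compact support, then a.s.\ one ball carries all the measures $X_t$. Finally, $M(\phi)$ extends linearly, as a continuous $L^2$ martingale with the same bracket, to Borel functions with $E_\mu\int_0^tX_s(\phi^2)\,ds<\infty$ for all $t$.

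Beyond these facts we use two classical results on the occupation measure. The first is from Theorem 3 and Lemma 1 of Sugitani (1989).

\begin{thmx}[Sugitani (1989)]\label{tA}
Let $d\le3$ and $\mu\in M_F$. Under $P_\mu$ there is a local time $L_t^x$, nondecreasing in $t$, such that a.s.
\[
\int_0^tX_s(\phi)\,ds=\int\phi(x)L_t^x\,dx\quad\text{for all $t\ge0$ and Borel }\phi\ge0,
\]
and
\begin{enumerate}[(i)]
\item $L_t^x$ is jointly continuous on the set of continuity points of $(t,x)\mapsto(\mu*q_t)(x)$;
\item for each $\eps>0$, $L_t^x-L_\eps^x$ extends to a continuous function on $[\eps,\infty)\times\R^d$.
\end{enumerate}
\end{thmx}

We write $L^x=L_\infty^x=L_\zeta^x$ for the total local time. If $\mu$ is a multiple of $\delta_0$, then $L_t^x$ and $L^x$ are finite and continuous on $\{x\neq0\}$ by (i). The second result is from Theorems 3.1 and 3.3 of Iscoe (1986), restated in our normalization.

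\begin{thmx}[Iscoe (1986)]\label{tB}
Let $d=3$ and let $f\ge0$ be smooth with compact support. There is a function $u\ge0$ with $\Delta u=u^2-2f$ on $\R^3$ such that, for all $\mu\in M_F$,
\[
E_\mu\exp\Big(-\int_0^\infty X_s(f)\,ds\Big)=e^{-\mu(u)}.
\]
\end{thmx}

When $\mu=\delta_0$ and $d=2$ or $3$, the local time blows up at the origin. The Gaussian limit in $d=3$ was found by Hong (2017). Hong (2018) added the almost sure limit in $d=2$, results for general initial conditions, and an application to PDE. Both papers start from the Tanaka formula of Barlow, Evans and Perkins (1991) and time-change its martingale into a Brownian motion. The main labor is to control the clock. This takes a second Tanaka-type identity, for $\log|y-x|$ in $\R^3$, and estimates on each of its terms. The estimates use second moments in the earlier paper; in the later one they use cumulants of all orders and a uniform bound on the mass of small balls. The purpose of this note is to show that these steps can be avoided.

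\subsection{Main results}

\noindent\textbf{Notations.} We abbreviate $P_{\delta_0}$ and $E_{\delta_0}$ to $P$ and $E$. The letter $C$ stands for unimportant constants, while $c=1/(2\pi)$ is fixed, so that $\int_0^\infty p_s(x)\,ds=c/|x|$ in $d=3$. We write $a\sim b$ if $a/b\to1$. Fix a smooth radial probability density $\eta$ supported in the unit ball, and put $\eta_\eps(y)=\eps^{-d}\eta(y/\eps)$. Theorem numbers in Hong (2018) refer to its arXiv version.

\medskip
The principal result is Theorem 1.2 of Hong (2018).

\begin{theorem}\label{t1}
Let $d=3$, $X_0=\delta_0$ and $\psi(x)=(2c^2\log(1/|x|))^{1/2}$. For every $0<t\le\infty$,
\[
\Big(X,\frac{L_t^x-c/|x|}{\psi(x)}\Big)\xrightarrow{d}(X,Z)\quad\text{as }x\to0
\]
in $C([0,\infty),M_F)\times\R$, where $Z$ is standard normal and independent of $X$.
\end{theorem}

Its planar counterpart is Theorem 1.3 of the same paper. Put $g_x(y)=\log|y-x|$.

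\begin{theorem}\label{t2}
Let $d=2$ and $X_0=\delta_0$. Almost surely, for all $0<t\le\infty$, the quantities $X_t(g_0)$ and $M_t(g_0)$ are finite and
\[
\lim_{x\to0}\Big(L_t^x-\frac1\pi\log\frac1{|x|}\Big)=\frac1\pi\big(X_t(g_0)-M_t(g_0)\big).
\]
\end{theorem}

Let $\N_{x_0}$ be the canonical measure of a cluster started at $x_0$. Thus, if $\Xi$ is a Poisson point process with intensity $\N_\mu=\int\N_{x_0}\,\mu(dx_0)$, then $X_t=\int\nu_t\,\Xi(d\nu)$, $t>0$, is a super-Brownian motion started from $\mu$ (Perkins (2002), Theorem II.7.3). A single cluster has no singularity; this is Theorem 1.1 of Hong (2018).

\begin{theorem}\label{t3}
Let $d\le3$ and $x_0\in\R^d$. Then $\N_{x_0}$-a.e.\ the local time is jointly continuous on $[0,\infty)\times\R^d$, and $\sup_xL_t^x\to0$ as $t\downarrow0$.
\end{theorem}

\begin{remark}
(a) The new step in the proof of Theorem \ref{t1} is to read the Gaussian limit off an ordinary differential equation. The Laplace transform of $L^x$ and its scaling appear in Section 2 of Mytnik and Perkins (2019); we rederive them from Theorem \ref{tB} by their mollification argument. Obtaining independence from the 0--1 law is Hong's idea, and we only shorten it, in the manner of mixing convergence (R\'enyi (1958)).

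(b) For Theorem \ref{t2} we keep Hong's plan, a Tanaka formula followed by Kolmogorov's criterion, but a stopping time replaces the cumulant estimates. For Theorem \ref{t3} we use the cluster decomposition, as Hong does, but only once, through Mecke's formula.

(c) No result of Hong's papers is used in the proofs. We do not revisit the almost sure rate in $d=3$ or the results for general initial conditions given there.
\end{remark}

\subsection{Application to semilinear PDE}
For $\lambda>0$, the equation
\begin{equation}\label{PDE}
\frac\Delta2V^\lambda=\frac12(V^\lambda)^2-\lambda\delta_0,\qquad V^\lambda>0,
\end{equation}
has a unique distributional solution on $\R^3$, which is $C^2$ off the origin (see Brezis, Peletier and Terman (1986), p.~187). Brezis and Oswald (1987) showed that $V^\lambda(x)-\lambda c/|x|=O(\log(1/|x|))$ as $x\to0$. Theorem 1.9 of Hong (2018) identifies the coefficient of the logarithm, by exponential moment bounds and a Girsanov transformation. Here it is a by-product of the proof of Theorem \ref{t1}, and the next term comes with it.

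\begin{theorem}\label{t4}
There is a constant $b\in\R$ such that, for every $\lambda>0$,
\[
V^\lambda(x)=\frac{\lambda}{2\pi|x|}-\frac{\lambda^2}{4\pi^2}\log\frac1{\lambda|x|}+b\lambda^2+o(1)\quad\text{as }x\to0.
\]
\end{theorem}

\noindent\textbf{Organization of the paper.} Section \ref{s2} proves Theorems \ref{t1}--\ref{t3}, assuming one identity in $d=3$ and one in $d=2$. These identities are established in Section \ref{s3}. The whole proof of Theorem \ref{t1} is in Sections \ref{s2.1} and \ref{s3.1}. Section \ref{s4} proves Theorem \ref{t4}.

\section{Proof of the Main Results}\label{s2}

\subsection{Weak renormalization in $d=3$ (Theorem \ref{t1})}\label{s2.1}

The following proposition is proved in Section \ref{s3.1}.

\begin{proposition}\label{p1}
Let $d=3$. There is a function $h\in C^2(0,\infty)$ with
\begin{equation}\label{ODE}
h''(r)=\frac{h(r)^2}{r},\qquad h(0+)=c,
\end{equation}
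such that for all $\lambda>0$ and $x\neq0$,
\begin{equation}\label{LT}
Ee^{-\lambda L^x}=\exp\Big(-\frac{\lambda}{|x|}\,h(\lambda|x|)\Big).
\end{equation}
\end{proposition}

By \eqref{ODE}, $h''(r)\sim c^2/r$ as $r\downarrow0$. One integration gives $h'(r)\sim-c^2\log(1/r)$, and a second gives
\begin{equation}\label{key}
\frac{c-h(r)}{r}\sim c^2\log\frac1r\quad\text{as }r\downarrow0.
\end{equation}
This is the source of the logarithmic variance. To turn it into a limit law we need a one-sided continuity theorem (cf.\ Mukherjea, Rao and Suen (2006)).

\begin{lemma}\label{l1}
Let $Y_n$ be real random variables such that $Ee^{-\theta Y_n}$ is finite and tends to $e^{\theta^2/2}$ for every $\theta>0$. Then $Y_n$ converges in distribution to a standard normal variable.
\end{lemma}

\begin{proof}
Let $\rho_n$ be the law of $Y_n$ and $\rho$ the standard normal law. The moment generating functions of the probability measures $e^{-z}\rho_n(dz)/Ee^{-Y_n}$ converge on $(-1,1)$ to that of $e^{-z}\rho(dz)/e^{1/2}$. By the usual continuity theorem (Curtiss (1942)), these measures converge weakly. Integrating $e^z\phi(z)$ gives $\rho_n(\phi)\to\rho(\phi)$ for all $\phi\in C_c(\R)$. This is weak convergence, since $\rho$ has mass one.
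\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
For $0<|x|<1$ put $Z_t^x=(L_t^x-c/|x|)/\psi(x)$.

\smallskip
\emph{Convergence in distribution.} Fix $\theta>0$, and let $\lambda=\theta/\psi(x)$ and $r=\lambda|x|$. As $x\to0$ we have $r\to0$ and $\log(1/r)\sim\log(1/|x|)$. Hence \eqref{LT} and \eqref{key} give
\[
\log Ee^{-\theta Z_\infty^x}=\lambda^2\,\frac{c-h(r)}{r}\sim\frac{\theta^2}{\psi(x)^2}\,c^2\log\frac1{|x|}=\frac{\theta^2}{2}.
\]
By Lemma \ref{l1}, $Z_\infty^x\xrightarrow{d}Z$.

Next, for any probability density $f$ and any $\eps>0$,
\[
E\int_\eps^\infty X_s(f)\,ds\le\int_\eps^\infty(2\pi s)^{-3/2}ds\le\eps^{-1/2}.
\]
Letting $f$ concentrate at $x$, Fatou's lemma gives $E(L^x-L_\eps^x)\le\eps^{-1/2}$. Therefore, for $\eps\le t\le\infty$,
\begin{equation}\label{early}
E|Z_t^x-Z_\eps^x|\le\frac{\eps^{-1/2}}{\psi(x)}\to0\quad\text{as }x\to0.
\end{equation}
In particular $Z_t^x\xrightarrow{d}Z$ for every $0<t\le\infty$.

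\smallskip
\emph{Independence of $X$ and $Z$.} Let $F$ be a bounded measurable function of $X$ with $EF=0$, let $\phi$ be bounded and $1$-Lipschitz on $\R$, and let $0<\eps<t$. Since $Z_\eps^x$ is $\cF_\eps^X$-measurable,
\[
\big|E[F\phi(Z_t^x)]\big|\le\|F\|_\infty\,E|Z_t^x-Z_\eps^x|+\|\phi\|_\infty\,E\big|E(F\mid\cF_\eps^X)\big|.
\]
The first term tends to $0$ as $x\to0$, by \eqref{early}. The second does not depend on $x$, and tends to $0$ as $\eps\downarrow0$ by backward martingale convergence and the 0--1 law. Consequently $E[F\phi(Z_t^x)]\to EF\cdot E\phi(Z)$ for every bounded measurable $F$, centered or not. Along any sequence $x\to0$ the pairs $(X,Z_t^x)$ are tight, because their marginals are, and we have just shown that every limit law is the product law.
\end{proof}

\subsection{Strong renormalization in $d=2$ (Theorem \ref{t2})}

Let $d=2$, and write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$. We have $\|q_t\|_2\le\int_0^t(4\pi s)^{-1/2}ds<\infty$ and $g_x(y)^2\le(\log^+(1/|y-x|))^2+|y-x|^2$. So by Cauchy--Schwarz, $M(g_x)$ is defined for every $x\in\R^2$, and
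\begin{equation}\label{L2}
EM_t(g_x)^2=\int g_x^2\,q_t\,dy\le C(t)(1+|x|^2).
\end{equation}
It is constant after time $\zeta$, which defines $M_\infty(g_x)$; we also set $X_\infty=0$. Put
\[
R_t(y)=\pi L_t^y+\log|y|,\qquad y\ne0,\quad 0\le t\le\infty.
\]
The next statement, proved in Section \ref{s3.2}, is a form of the planar Tanaka formula of Hong (2018) which also applies at $x=0$.

\begin{proposition}\label{p2}
Fix $x\in\R^2$. Almost surely, for every $0<t\le\infty$ such that $R_t(y)$ has a finite limit as $y\to x$, the integral $X_t(g_x)$ is finite and this limit equals $X_t(g_x)-M_t(g_x)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t2}]
By Proposition \ref{p2} at $x=0$, it suffices to show that a.s.\ $R_t$ has a finite limit at $0$ for all $0<t\le\infty$. Theorem \ref{tA}(ii), with $\eps=1/k$ for $k\ge1$, shows that a.s.\ $L^x-L_t^x$ has a finite limit at $0$ for all $t>0$. So we need only treat $t=\infty$.

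Since $R_\infty$ is continuous off the origin, Proposition \ref{p2} gives
\begin{equation}\label{RM}
R_\infty(x)=-M_\infty(g_x)\quad\text{a.s., for each }x\neq0.
\end{equation}
By \eqref{L2}, $E[R_\infty(x)^2;\,\zeta\le n]\le C(n)(1+|x|^2)$, so $R_\infty$ is a.s.\ locally square integrable. The same is true of $\log|x|$, and $L_\infty$ has bounded support. Hence $\|L_\infty\|_2<\infty$ a.s., and $t\mapsto\|L_t\|_2$ is continuous by dominated convergence.

Define the stopping time $\tau_n=n\wedge\inf\{t:\|L_t\|_2\ge n\}$. For all $x,x'\in\R^2$,
\[
[M(g_x-g_{x'})]_{\tau_n}=\int(g_x-g_{x'})^2(y)\,L_{\tau_n}^y\,dy\le n\,\|g_x-g_{x'}\|_4^2=Cn|x-x'|.
\]
The last equality is by scaling, with $C=\|g_0-g_e\|_4^2$ for a unit vector $e$. This constant is finite because $g_0-g_e$ has logarithmic singularities and is $O(1/|y|)$ at infinity. The Burkholder--Davis--Gundy inequality now yields
\[
E|M_{\tau_n}(g_x)-M_{\tau_n}(g_{x'})|^6\le Cn^3|x-x'|^3.
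\]
By Kolmogorov's criterion, $x\mapsto M_{\tau_n}(g_x)$ has a version which is continuous on all of $\R^2$. On the event $\{\zeta\le n,\ \|L_\infty\|_2<n\}$ we have $\tau_n\ge\zeta$. On that event, by \eqref{RM} and continuity, this version a.s.\ equals $-R_\infty(x)$ for all $x\ne0$, and so $R_\infty$ has a finite limit at $0$. The union of these events over $n$ has probability one.
\end{proof}

\subsection{Continuity under the canonical measure (Theorem \ref{t3})}

\begin{proof}[Proof of Theorem \ref{t3}]
Call a path $(\nu_t)_{t>0}$ \emph{good} if the measures $\int_0^t\nu_s\,ds$ have densities which are jointly continuous on $[0,\infty)\times\R^d$ and vanish outside a ball not depending on $t$. Both conclusions of the theorem hold for a good path, the second by uniform continuity.

Let $\mu$ be Lebesgue measure on the unit ball. Then $\mu*q_t$ is jointly continuous, so $X=\int\nu\,\Xi(d\nu)$ is a.s.\ good by Theorem \ref{tA}(i). Let $B$ be a measurable null set for the law of $\Xi$ which contains every configuration whose sum is not good. Mecke's formula (Last and Penrose (2017), Theorem 4.1) gives
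\[
\int\Pr(\Xi+\delta_\nu\in B)\,\N_\mu(d\nu)=\mathbb{E}\int1_B(\Xi)\,\Xi(d\nu)=0.
\]
Thus for $\N_\mu$-a.e.\ $\nu$, both $X$ and $X+\nu$ are a.s.\ good. Subtracting their densities shows that $\nu$ is good. So $\N_{x_0}$-a.e.\ path is good for some $x_0$, and then for every $x_0$ by translation.
\end{proof}

\section{Remaining Proofs}\label{s3}

\subsection{The Laplace transform in $d=3$ (Proposition \ref{p1})}\label{s3.1}

\begin{proof}[Proof of Proposition \ref{p1}]
For $x\neq0$ let $V(x)=-\log Ee^{-L^x}$. This function is finite and continuous, and it is radial by rotation invariance. Define $h$ by $V(x)=h(|x|)/|x|$.

\smallskip
\emph{The equation.} Let $u_\eps$ be the function in Theorem \ref{tB} for $f=\eta_\eps$. For $m>0$ and $x\ne0$, translation invariance and the continuity of $L$ give
\[
e^{-mu_\eps(x)}=E_{m\delta_0}\exp\Big(-\int\eta_\eps(x+y)L^y\,dy\Big)\to E_{m\delta_0}e^{-L^{-x}}\quad\text{as }\eps\downarrow0.
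\]
The case $m=1$ shows that $u_\eps(x)\to V(x)$, and then the general case shows that
\begin{equation}\label{mass}
E_{m\delta_0}e^{-L^x}=e^{-mV(x)}.
\end{equation}
By Jensen's inequality and the superharmonicity of $1/|y|$,
\[
0\le u_\eps(x)\le\int\eta_\eps(x+y)\frac{c}{|y|}\,dy\le\frac c{|x|}.
\]
As $|x|^{-2}$ is locally integrable, we may let $\eps\downarrow0$ in $\Delta u_\eps=u_\eps^2-2\eta_\eps$ and obtain
\begin{equation}\label{V}
\Delta V=V^2-2\delta_0\quad\text{in distributions on }\R^3.
\end{equation}
For $\varphi\in C_c^\infty(0,\infty)$, the Laplacian of $\varphi(|x|)/|x|$ is $\varphi''(|x|)/|x|$. Testing \eqref{V} against this function gives $\int h\varphi''\,dr=\int(h^2/r)\varphi\,dr$. Since $h$ is continuous, it follows that $h\in C^2$ and $h''=h^2/r$.

\smallskip
\emph{Scaling.} Under $P$, the process $\widetilde X_t(\phi)=\lambda^2X_{t/\lambda^2}(\phi(\lambda\,\cdot))$ solves the martingale problem \eqref{MP} with $\mu=\lambda^2\delta_0$. Moreover
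\[
\int_0^\infty\widetilde X_t(\phi)\,dt=\lambda^4\int\phi(\lambda y)L^y\,dy=\int\phi(z)\,\lambda L^{z/\lambda}\,dz,
\]
so its total local time at $\lambda x$ is $\lambda L^x$. By \eqref{mass}, $Ee^{-\lambda L^x}=\exp(-\lambda^2V(\lambda x))$, which is \eqref{LT}.

\smallskip
\emph{The value at $0$.} By \eqref{LT},
\[
\frac{h(\lambda|x|)}{|x|}=-\frac1\lambda\log Ee^{-\lambda L^x}\to EL^x\quad\text{as }\lambda\downarrow0.
\]
The formula for the mean of $X$ gives $EL^x=\int_0^\infty p_s(x)\,ds=c/|x|$ for almost every $x$. Any one such $x$ shows that $h(0+)=c$.
\end{proof}

\subsection{The Tanaka formula in $d=2$ (Proposition \ref{p2})}\label{s3.2}

\begin{proof}[Proof of Proposition \ref{p2}]
For $0<\eps\le1$ let $g_x^\eps=\eta_\eps*g_x$. This function is smooth, and
\[
\frac\Delta2g_x^\eps=\pi\eta_\eps(\cdot-x),\qquad g_x^\eps(0)=\int\eta_\eps(y-x)\log|y|\,dy.
\]
Averaging the logarithm over circles gives $g_x^\eps(y)=\int\eta(z)\log(|y-x|\vee\eps|z|)\,dz$. Hence $g_x^\eps\downarrow g_x$ as $\eps\downarrow0$, and $0\le g_x^\eps-g_x\le|g_x|$.

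The identity \eqref{MP} holds for $\phi=g_x^\eps$. To see this, multiply $g_x^\eps$ by smooth cutoffs increasing to $1$ and equal to $1$ on larger and larger balls. The martingales converge in $L^2$ by \eqref{L2}, and the other terms are eventually unchanged because $X$ stays in a ball. Thus a.s.
\begin{equation}\label{moll}
X_t(g_x^\eps)-M_t(g_x^\eps)=\int\eta_\eps(y-x)R_t(y)\,dy\quad\text{for all }t\ge0.
\end{equation}

Now let $\eps\downarrow0$. By monotone convergence, $X_t(g_x^\eps)\downarrow X_t(g_x)\in[-\infty,\infty)$ for every $t$. By \eqref{L2}, dominated convergence and Doob's inequality, there is a deterministic sequence of $\eps$ along which a.s.\ $M_t(g_x^\eps)\to M_t(g_x)$ locally uniformly in $t$. Whenever $R_t$ has a finite limit at $x$, the right side of \eqref{moll} tends to that limit. This proves the claim for finite $t$. The case $t=\infty$ is the case $t=\zeta$.
\end{proof}

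\section{Application to PDE}\label{s4}

\begin{proof}[Proof of Theorem \ref{t4}]
By \eqref{V}, the function $\lambda^2V(\lambda x)$ solves the equation in \eqref{PDE}. It is positive, since $EL^x=h(0+)/|x|>0$ for every $x\neq0$. By uniqueness,
\[
V^\lambda(x)=\lambda^2\,\frac{h(r)}{r},\qquad r=\lambda|x|.
\]
By \eqref{ODE} and \eqref{key},
\[
h''(r)-\frac{c^2}r=(h(r)+c)\,\frac{h(r)-c}{r}=O\Big(\log\frac1r\Big),
\]
which is integrable at $0$. So $h'(r)-c^2\log r$ has a finite limit as $r\downarrow0$. Integrating once more gives $h(r)=c+c^2r\log r+br+o(r)$ for some constant $b$, and the theorem follows.
\end{proof}

\end{document}
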